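\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\OO{{\cal O}}
\def\LL{{\cal L}}
\def\NN{{\cal N}}
\def\HHH{{\mathscr H}}
\def\VVV{{\mathscr V}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\sdots}{\vec\sigma_e\!\cdot\!\vec\sigma_p}

\title{The Lamb Shift of Perfect Atoms:\\ Supersymmetric Hydrogen at Order $\alpha^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fine structure of hydrogen in $\NN=1$ supersymmetric QED has an accidental
degeneracy. The correction that lifts it has been known only to logarithmic
accuracy and for an infinitely heavy proton. This article calculates the
complete $\OO(\alpha^5)$ shift of every supermultiplet, in closed form and for
any ratio of the masses. Two-photino exchange cancels six sevenths of the
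long-range recoil potential of QED and changes the leading logarithm at finite
proton mass. The degeneracy itself is related to an equivalent one-particle
Dirac problem.
\end{abstract}

\section{Introduction}
\label{Sec: Introduction}

Supersymmetric atoms are among the few composite systems in which the
consequences of supersymmetry can be worked out order by order. They serve as
weakly coupled models of supersymmetric mesons and as candidates for composite
dark matter. In ordinary hydrogen the virtual quanta of the field first shift
the levels at $\OO(\alpha^5)$, so this is the natural order at which to ask
what photinos and selectrons do inside loops.

The ground state of supersymmetric positronium was analyzed in \cite{BLP}, and
the $\NN=2$ case in \cite{DVS}. Herzog and Klose \cite{HK} and Rube and Wacker
\cite{RW} obtained the $\OO(\alpha^4)$ spectrum of supersymmetric hydrogen for
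arbitrary masses. They found that it is independent of the orbital angular
momentum at fixed superspin. The wave functions were derived from symmetry
alone in \cite{BJRW}, and see \cite{CHH,SSTY,JPS} for hydrogen-like
degeneracies in $\NN=4$ Yang-Mills theory and in gravity. At $\OO(\alpha^5)$
the only result for supersymmetric hydrogen appears to be the leading logarithm
for an infinitely heavy proton \cite{RW}. The constant term and the dependence
on the proton mass were left open there.

This article calculates both. The result, Eq.~\ref{Eq: Spectrum}, gives every
level through $\OO(\alpha^5)$ for any masses. It has three features that the
leading logarithm does not reveal. The exchange of two photinos produces a
repulsive $1/r^3$ potential, which contributes to the logarithm once the proton
recoils. For $l>0$ all multiplets with the same $n$ and $l$ move together. For
$l=0$ the splitting between the vector multiplet and the hypermultiplets
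receives a correction that contains no $\ln\alpha$. The method is the threshold
expansion \cite{BS} in the form used for QED in \cite{PS1,PS2}. The known
$\OO(\alpha^5)$ spectrum of ordinary QED is taken as input, and everything that
supersymmetry adds to it is derived here.

Sec.~\ref{Sec: SusyQED} describes the states and identifies the graphs that can
contribute. Sec.~\ref{Sec: Lamb} evaluates these graphs, checks them, and
assembles the spectrum. Several limits are illustrated in
Sec.~\ref{Sec: Limits}. Sec.~\ref{Sec: Degeneracy} returns to the fine
structure degeneracy and the Johnson-Lippmann operator, and
Sec.~\ref{Sec: Conc} discusses what remains open.

\section{Supersymmetric QED}
\label{Sec: SusyQED}

The matter consists of chiral superfields $E,E^c,P,P^c$ of charges
$-1,+1,+1,-1$, with superpotential $mEE^c+MPP^c$. In addition to the minimal
coupling to the photon, a chiral multiplet $(\phi,\psi)$ of charge $Q$ has the
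interactions
\begin{equation}
\label{Eq: Int}
\LL\supset gQ\,D|\phi|^2-\sqrt2\,gQ\,(\phi^\dagger\psi\lambda+\text{h.c.}),
\end{equation}
where $\lambda$ is the photino and the auxiliary field $D$ has Lagrangian
$\half D^2$. The electron mass $m$ and proton mass $M$ are pole masses, and
$\alpha=g^2/4\pi$ is defined at zero momentum transfer. Three functions of the
masses recur,
\begin{equation}
\mu=\frac{mM}{m+M},\qquad
\rho=\frac{mM}{M^2-m^2}\ln\frac{M^2}{m^2},\qquad
\ln m_*^2=\frac{M^2\ln m^2-m^2\ln M^2}{M^2-m^2}.
\end{equation}
Amplitudes $T$ have relativistic normalization, so that the corresponding
potential is $V(\vec q\,)=-T/4mM$. Energies always mean real parts.

\subsection{Symmetries and States}
\label{Sec: Sym}

The electron multiplet is built from a doublet of fermionic oscillators $b_e$,
as in massive on-shell superspace \cite{HKT}. The empty state is the scalar
$\phi_e$ in $E$, the singly occupied states are the electron $\psi_e$, and the
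full state is the scalar $\phi_e'$ in $E^{c\dagger}$. The proton multiplet is
built from $b_p$ in the same way. In the center of mass frame, with electron
momentum $\vec p$ and total energy $W=E_e+E_p$, define
\begin{equation}
\label{Eq: AB}
S=\sqrt{\frac{E_e+\vec\sigma\cdot\vec p}{W}},\qquad
C=\sqrt{\frac{E_p-\vec\sigma\cdot\vec p}{W}},\qquad
A=Sb_e+Cb_p,\qquad B=Cb_e-Sb_p .
\end{equation}
The matrices $S$ and $C$ commute and $S^2+C^2=1$, so $A$ and $B$ are
independent canonical oscillators. The supercharges are $\sqrt{2W}A$ and its
conjugate, so scattering acts trivially on $A$. The $U(1)_R$ symmetry then
conserves $N_B=B^\dagger B$, and parity exchanges $N_B=0$ with $N_B=2$. All
elastic amplitudes are therefore fixed by a scalar $T_\HHH$ on $N_B=0,2$ and a
$2\times2$ matrix $T_\VVV$ on $N_B=1$. Rotations and parity require
\begin{equation}
\label{Eq: TV}
T_\VVV=F+iG\,\vec\sigma\cdot(\vec p\,'\times\vec p\,),
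\end{equation}
and $T_\HHH$, $F$, $G$ depend only on $\vec p\,^2$ and
$q^2=(\vec p\,'-\vec p\,)^2$.

At $\vec p=0$ the matrices become $S=\sin\theta$ and $C=\cos\theta$ with
$\tan^2\theta=m/M$, and Eq.~\ref{Eq: AB} gives the superspin wave functions of
\cite{HK,RW,BJRW}. The state $\phi_e\phi_p$ has $N_B=0$ and the $\psi_e\psi_p$
triplet has $N_B=1$. The singlet has $N_B=1$ with probability $\cos^22\theta$,
and $\phi'_e\phi_p$ with probability $\half\sin^22\theta$. For a contact
interaction this gives the Ward identities
\begin{align}
T_{\text{triplet}}&=T_\VVV, &
T_{\text{singlet}}&=T_\VVV+\frac{4mM}{(m+M)^2}\,(T_\HHH-T_\VVV),\nonumber\\
T_{\phi_e\phi_p}&=T_\HHH, &
T_{\phi'_e\phi_p}&=T_\HHH-\frac{2mM}{(m+M)^2}\,(T_\HHH-T_\VVV).
\label{Eq: Ward}
\end{align}
Since Eq.~\ref{Eq: AB} is regular at $\vec p=0$, the $\vec p=0$ wave functions
apply to the term of lowest degree in the momenta of any supersymmetric set of
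graphs.

Let $\Omega_j$ be the supermultiplet whose Clifford vacuum has spin $j$. A
Coulomb level $(n,l)$ contains two multiplets $\Omega_l$ with $N_B=0,2$,
denoted $\HHH$, and the multiplets $\Omega_{l\pm1/2}$ with $N_B=1$, denoted
$\VVV$. Through $\OO(\alpha^4)$ their binding energies are \cite{HK,RW}
\begin{equation}
\label{Eq: FS}
E_{nj}=-\frac{\mu\alpha^2}{2n^2}-\frac{\mu\alpha^4}{2n^3(j+\half)}
+\frac{\mu\alpha^4}{8n^4}\left(3-\frac{\mu}{m+M}\right).
\end{equation}
The two $\Omega_l$ are exactly degenerate. The two $\VVV$ multiplets with
$l=j\mp\half$ are degenerate by accident, but they have opposite parity and
cannot mix. The $\OO(\alpha^5)$ shift of a multiplet is thus the expectation
value of the $\OO(\alpha^5)$ effective Hamiltonian in any one of its states.

As in \cite{RW}, a good choice of state saves most of the work. This article
uses $\phi_e\phi_p$ for $\Omega_l$, and the $\psi_e\psi_p$ triplet with total
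angular momentum $l\pm1$ for $\Omega_{l\pm1/2}$. No other multiplet of the
level contains that triplet state. Each of these representatives has a definite
particle content, so potentials that change the type of a constituent have zero
expectation value.

\subsection{Non-relativistic Limit}
\label{Sec: NR}

The threshold expansion splits loop momenta into hard ($k\sim m$), soft
($k\sim\mu\alpha$), potential ($k^0\sim\mu\alpha^2$, $\vec k\sim\mu\alpha$) and
ultrasoft ($k\sim\mu\alpha^2$) regions. The potential region is the iteration
of the Schr\"odinger Hamiltonian. A term in that Hamiltonian with $\kappa$
powers of $\alpha$ and $\nu$ inverse powers of the masses is of order
$\alpha^{\kappa+\nu+1}$. Each photino vertex carries at least $m^{-1/2}$ or
$M^{-1/2}$, and the leading vertex is linear in $b_e$ or $b_p$ with no
derivatives. Coulomb gauge is used below the hard scale. The possible
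contributions at $\OO(\alpha^5)$ are as follows.

\paragraph{Tree-level exchange.}
A tree-level potential of order $\alpha^N$ is a homogeneous rational function
of $\vec p$ and $\vec p\,'$ of degree $N-4$. It therefore has parity $(-1)^N$
under the reflection $\vec r\to-\vec r$ of the orbital coordinate alone. The
kinetic terms and the Coulomb Green's function are even, and are of even order
in $\alpha$. This grading is preserved by perturbation theory and by the field
redefinitions that remove time derivatives. Every $\OO(\alpha^5)$ term built
from tree-level potentials is consequently odd, and vanishes in a state of
definite $l$. This includes third order in the $\OO(\alpha^3)$ photino exchange
and its interference with the $\OO(\alpha^4)$ potentials.

\paragraph{Soft loops with $\nu\le1$.}
A transverse photon or a $D$ line costs two inverse masses. At $\nu\le1$ there
are thus only Coulomb lines, together with either one kinetic insertion or one
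photino line between static sources. The former case is that of QED, where no
such potential arises in Coulomb gauge. In the latter case the Coulomb energy
is a constant at fixed $r$ and cancels from every energy denominator. There are
no soft corrections with $\nu\le1$ at any loop order.

\paragraph{Soft loops with $\nu=2$.}
Only one-loop graphs are needed. A loop that stays on one heavy line is
scaleless, so two quanta must be exchanged. A photon and a photino change the
type of both constituents and drop out. A $D$ line and a Coulomb line are both
instantaneous and give a scaleless $k^0$ integral, and the other graphs with a
$D$ line have $\nu>2$. The two-photon potentials are those of QED. They do not
involve the magnetic, spin-orbit or Darwin couplings \cite{PS2}, so they are
the same for scalars and fermions. The only new graph is two-photino exchange.

\paragraph{Ultrasoft loops.}
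The photon couples to the electric dipole moment and gives the usual Bethe
logarithm in all multiplets. A photino with dimensionless vertex $X$ gives a
sum over intermediate states $i$ of the form
\begin{equation}
\frac{\alpha}{\mu}\sum_i|\langle i|X|n\rangle|^2(E_i-E_n)^2\ln|E_i-E_n|
=\frac{\alpha}{\mu}\sum_i|\langle i|[H,X]|n\rangle|^2\ln|E_i-E_n| ,
\end{equation}
which is nominally $\OO(\alpha^5)$. At leading order in the multipole
expansion, however, $X$ acts only on the oscillators and commutes with the
Coulomb Hamiltonian. Hence $[H,X]$ is $\OO(\mu\alpha^3)$, and the shift is of
order $\alpha^7$ up to logarithms.

\paragraph{Hard loops.}
These correct the exchange of a single quantum and generate contact
interactions. The Coulomb term, of degree $-2$ in the momenta, is fixed by the
definition of $g$. By Eq.~\ref{Eq: TV}, the hard corrections to $T_\HHH$ and
$T_\VVV$ contain only terms of even degree. They therefore begin at degree
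zero, and the same is then true in the component basis. In particular, the
$\OO(\alpha^3)$ photino exchange, which has degree $-1$, is not renormalized.
Only the one-loop terms of degree zero are needed.

\subsection{Ordinary Hydrogen}
\label{Sec: QED}

For two point-like Dirac fermions of different flavor, the $\OO(\alpha^5)$
shift in QED is \cite{Salpeter,FM,EGS}
\begin{align}
\Delta E^{\text{QED}}=\Delta E^{\text{mag}}+\frac{\mu^3\alpha^5}{\pi n^3}\bigg\{
&-\frac{4\ln k_0(n,l)}{3\mu^2}-\frac{7a_{nl}}{3mM}
+\delta_{l0}\sum_{m_i=m,M}\frac{4}{3m_i^2}
\left(\ln\frac{m_i}{\mu\alpha^2}+\frac{11}{24}-\frac15\right)\nonumber\\
&+\frac{\delta_{l0}}{mM}\left(\frac23\ln\frac1\alpha-2\ln\frac{m_*}{\mu}
-\frac19-\rho\,\sdots\right)\bigg\}.
\label{Eq: QED}
\end{align}
Here $\Delta E^{\text{mag}}$ collects all terms proportional to the two
anomalous magnetic moments, and $\ln k_0$ is the Bethe logarithm. The
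$\frac{11}{24}$ comes from the Dirac form factor and the $-\frac15$ from vacuum
polarization. The remaining function is
\begin{equation}
a_{n0}=-2\left(\ln\frac2n+\sum_{i=1}^n\frac1i+1-\frac1{2n}\right),\qquad
a_{nl}=\frac{1}{l(l+1)(2l+1)}\quad(l>0).
\end{equation}
The Coulomb expectation values of the momentum space potentials $1$ and
$\ln q^2$ are \cite{PS2}
\begin{equation}
\label{Eq: Expect}
\langle1\rangle=\frac{\mu^3\alpha^3}{\pi n^3}\,\delta_{l0},\qquad
\Big\langle\ln\frac{q^2}{\mu^2\alpha^2}\Big\rangle
=-\frac{\mu^3\alpha^3}{\pi n^3}\,(a_{nl}+\delta_{l0}).
\end{equation}

\section{The Lamb Shift in Supersymmetric Hydrogen}
\label{Sec: Lamb}

By Sec.~\ref{Sec: NR}, the shift of a $\VVV$ multiplet is Eq.~\ref{Eq: QED} for
the triplet plus three additions: the photino vertex correction, scalar vacuum
polarization, and two-photino exchange. The shift of $\HHH$ then follows from a
comparison of the hard terms and of the soft two-photino term. Graphs that
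exchange one quantum and graphs that exchange two depend differently on the
charges of the two flavors, so each class is separately supersymmetric.
Integrals are defined by dimensional reduction with $d=4-2\epsilon$, and
$1/\epsilon$ denotes the $\overline{\text{MS}}$ pole.

\subsection{Exchange of One Quantum}
\label{Sec: One}

Summed over the two selectrons, the photino correction to the on-shell electron
vertex is
\begin{align}
\delta\Gamma^\mu&=2ig^2\!\int\!\frac{d^dk}{(2\pi)^d}\,
\frac{(\gamma\cdot k)\,(p+p'-2k)^\mu}{k^2(k^2-2p\cdot k)(k^2-2p'\cdot k)}
\nonumber\\
&=\text{const}\times\gamma^\mu+\frac{\alpha}{4\pi}\int_0^1\!dy
\left[\frac{m(p+p')^\mu}{m_y^2}-\gamma^\mu\ln m_y^2\right],
\end{align}
where $m_y^2=m^2+y(1-y)q^2$. After the Gordon identity and subtraction at
$q=0$, the form factors are
\begin{equation}
\delta F_2=-\frac{\alpha}{2\pi}\int_0^1\!dy\,\frac{m^2}{m_y^2},\qquad
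\delta F_1=\frac{\alpha}{4\pi}\int_0^1\!dy
\left[\frac{2m^2}{m_y^2}-2-\ln\frac{m_y^2}{m^2}\right]
\simeq-\frac{\alpha q^2}{8\pi m^2}.
\end{equation}
The first cancels Schwinger's term, as shown by Ferrara and Remiddi \cite{FR},
and removes $\Delta E^{\text{mag}}$ entirely. The second multiplies the Coulomb
potential $-4\pi\alpha/q^2$ and gives $\delta V=\alpha^2/2m^2$. This adds
$\frac38$ to the $\frac{11}{24}$ in Eq.~\ref{Eq: QED}.

For vacuum polarization, a Dirac fermion and a complex scalar have spectral
densities proportional to $\beta(3-\beta^2)/2$ and $\beta^3/4$, where $\beta$
is the velocity of the pair. The slope at $q=0$ is the integral of the density
against $2\beta\,d\beta$, which is $\frac45$ and $\frac1{10}$ respectively. The
two scalars therefore turn $-\frac15$ into $-\frac14$. The proton multiplet is
treated in the same way, and for both flavors
\begin{equation}
\label{Eq: One}
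\frac{11}{24}-\frac15\ \longrightarrow\
\frac{11}{24}+\frac38-\frac14=\frac7{12}.
\end{equation}

With $F_2=0$, the one-loop correction to single exchange between $\psi_e$ and
$\psi_p$ is, at degree zero, a constant that is independent of the spins. It is
equal in the singlet and the triplet, so Eq.~\ref{Eq: Ward} forces
$T_\HHH=T_\VVV$ for these graphs. Eq.~\ref{Eq: One} thus holds for all
multiplets.

\subsection{Exchange of Two Quanta}
\label{Sec: Two}

In the hard region both constituents may be put at rest, $p=mv$ for the
electron and $p=Mv$ for the proton, and each line reduces to a forward
scattering amplitude. Let
\begin{equation}
\Delta_m=k^4-4(p\cdot k)^2,\qquad
\hat p^\mu=p^\mu-\frac{p\cdot k}{k^2}k^\mu,\qquad w^\mu=(0,\vec\sigma),
\end{equation}
and let $\delta_F$ be $1$ for a fermion and $0$ for a scalar. The sum of the
tree graphs for forward photon scattering is $g^2U^{\mu\nu}$, with
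\begin{equation}
U^{\mu\nu}=\left(2-\frac{2\delta_Fk^4}{\Delta_m}\right)
\left(\eta^{\mu\nu}-\frac{k^\mu k^\nu}{k^2}\right)
-\frac{8k^2\hat p^\mu\hat p^\nu}{\Delta_m}
+\delta_F\frac{4imk^2\epsilon^{\mu\nu\alpha\beta}k_\alpha w_\beta}{\Delta_m}.
\end{equation}
For the photino, Eq.~\ref{Eq: Int} gives
$g^2\bar\lambda\,\bar\sigma\!\cdot\!U\lambda$ up to a common sign, with
\begin{equation}
\label{Eq: U}
U_\phi=\frac{2(p+k)}{k^2+2p\cdot k},\qquad
U_{\phi'}=-\frac{2(p-k)}{k^2-2p\cdot k},\qquad
U_\psi=\frac{p+mw}{k^2+2p\cdot k}-\frac{p-mw}{k^2-2p\cdot k}.
\end{equation}
The sign of $w$ is a convention that is common to both lines. Scalars also
exchange $D$, with amplitude $\zeta g^2$, where $\zeta=+1$ for $\phi_e\phi_p$
and $\zeta=-1$ for $\phi_e'\phi_p$. Attaching a photon on both sides of this
contact vertex gives the current $J^\mu=4k^2\hat p^\mu/\Delta_m$. With
$\int_k=\int d^dk/i(2\pi)^d$, the four kinds of double exchange are
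\begin{align}
T_{\gamma\gamma}&=\frac{g^4}{2}\int_k
\frac{U_e^{\mu\nu}(k)\,U_{p\,\mu\nu}(-k)}{k^4},\qquad
T_{D\gamma}=-\zeta g^4\int_k\frac{J_e\cdot J_p}{k^2},\qquad
T_{DD}=g^4\int_k\frac{2k^4}{\Delta_m\Delta_M},\nonumber\\
T_{\lambda\lambda}&=-2g^4\int_k
\frac{(k\cdot U_e)(k'\cdot U_p)+(k'\cdot U_e)(k\cdot U_p)
-(k\cdot k')(U_e\cdot U_p)}{k^2k'^2}.
\label{Eq: Loops}
\end{align}
The photino momenta are $k$ and $k'=k+q$, and $k'=k$ in the hard region.

Rotate to Euclidean momentum $K$ and set $x=K_0/|K|$, so that
$\Delta_m=K^2(K^2+4m^2x^2)$. After dropping terms that are odd in $K$ and
averaging over spatial directions, each graph takes the form
$T=g^4\int_kN/\Delta_m\Delta_M$. For $\psi_e\psi_p$,
\begin{align}
N_{\gamma\gamma}&=32m^2M^2(1+2x^4)-\tfrac{16}{3}mMK^2(2+x^2)\,\sdots,\nonumber\\
N_{\lambda\lambda}&=32m^2M^2(x^2-2x^4)+\tfrac83mMK^2(1+2x^2)\,\sdots,
\label{Eq: Nf}
\end{align}
and for two scalars,
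\begin{align}
N_{\gamma\gamma}&=\frac{4\Delta_m\Delta_M}{K^4}+2K^4+8(m^2+M^2)K^2+32m^2M^2,
\nonumber\\
N_{\lambda\lambda}&=-\frac{4\Delta_m\Delta_M}{K^4}-4K^4-8\zeta mMK^2(1-2x^2)
+32m^2M^2x^2,\nonumber\\
N_{D\gamma}&=16\zeta mMK^2(1-x^2),\qquad N_{DD}=2K^4 .
\label{Eq: Ns}
\end{align}
The ultraviolet divergences cancel in the integrand, and the totals are
\begin{equation}
\label{Eq: Ntot}
N=32m^2M^2(1+x^2)+8K^2\times
\begin{cases}
-mM\,\sdots & \text{two fermions},\\
m^2+M^2+\zeta mM & \text{two scalars}.
\end{cases}
\end{equation}

The radial integrals are done by partial fractions in $K^2$, and the angular
averages by
\begin{equation}
\langle|x|^{2r}\rangle
=\frac{\Gamma(r+\half)\,\Gamma(d/2)}{\sqrt\pi\,\Gamma(r+d/2)} .
\end{equation}
The analytic continuation to negative $r$ discards the power divergences at
$K_0=0$, which belong to the potential region \cite{PS1}. The two integrals
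needed are
\begin{align}
\int_k\frac{K^2x^{2r}}{\Delta_m\Delta_M}
&=\frac{\rho\,\langle x^{2r-2}\rangle}{64\pi^2mM}\qquad
\big(d=4,\quad\langle x^{-2}\rangle=-2\big),
\label{Eq: I1}\\
\int_k\frac{32m^2M^2x^{2r}}{\Delta_m\Delta_M}
&=\frac{2\,\Gamma(\epsilon-1)}{4^\epsilon(4\pi)^{d/2}}\,
\langle|x|^{2r-4-2\epsilon}\rangle\,
\frac{M^2m^{-2\epsilon}-m^2M^{-2\epsilon}}{M^2-m^2}.
\label{Eq: I2}
\end{align}

\paragraph{The two-photino potential.}
The spin-dependent part of $N_{\lambda\lambda}$ in Eq.~\ref{Eq: Nf} integrates
to zero, because $\langle x^{-2}+2\rangle=0$. For the rest, use
Eq.~\ref{Eq: I2} and
\begin{equation}
4^{-\epsilon}\big\langle|x|^{-2-2\epsilon}-2|x|^{-2\epsilon}\big\rangle
=-\frac{4(1-\epsilon)}{1-4\epsilon^2}
\end{equation}
to find
\begin{equation}
T^{\text{hard}}_{\lambda\lambda}=8\alpha^2\left(\frac1\epsilon-\ln m_*^2\right).
\end{equation}
In the soft region all three vectors in Eq.~\ref{Eq: U} reduce to $v/k^0$, so
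the soft term is the same for scalars and fermions. The pole at $k^0=0$ is the
iteration of single photino exchange and is again left to the potential region.
Writing $2K\cdot K'=K^2+K'^2-q^2$ and dropping scaleless integrals gives
\begin{equation}
T^{\text{soft}}_{\lambda\lambda}
=-2g^4\int_k\frac{1}{K^2K'^2}\left(2+\frac{q^2}{2K_0^2}\right).
\end{equation}
One Feynman parameter and $\langle x^{-2}\rangle=2-d$ give
\begin{equation}
\int_k\frac{16\pi^2}{K^2K'^2}=\frac1\epsilon+2-\ln q^2,\qquad
\int_k\frac{16\pi^2q^2}{K_0^2K^2K'^2}=4\left(\frac1\epsilon-\ln q^2\right),
\end{equation}
and therefore
\begin{equation}
\label{Eq: Soft}
T^{\text{soft}}_{\lambda\lambda}=-8\alpha^2\left(\frac1\epsilon+1-\ln q^2\right).
\end{equation}
The poles cancel between the two regions. The two-photino potential between the
fermions is
\begin{equation}
\label{Eq: Vll}
V_{\lambda\lambda}(q)=-\frac{2\alpha^2}{mM}\left(\ln\frac{q^2}{m_*^2}-1\right).
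\end{equation}
Away from the origin this is $+\alpha^2/\pi mMr^3$, to be added to the
$-7\alpha^2/6\pi mMr^3$ of QED. By Eq.~\ref{Eq: Expect} it shifts the levels by
\begin{equation}
\label{Eq: Ell}
\Delta E_{\lambda\lambda}=\frac{\mu^3\alpha^5}{\pi n^3mM}
\left[2a_{nl}+4\delta_{l0}\left(1+\ln\frac{m_*}{\mu\alpha}\right)\right].
\end{equation}

\paragraph{The hypermultiplets.}
The soft, ultrasoft and single exchange terms have all been shown to be the
same for $\phi_e\phi_p$ and for the triplet. The two differ only through
Eq.~\ref{Eq: Ntot}, where
\begin{equation}
\label{Eq: Ndiff}
N_{\phi_e\phi_p}-N_{\text{triplet}}=8(m+M)^2K^2 .
\end{equation}
This difference has no logarithmic divergence, so it does not depend on how the
infrared poles are regulated. Eq.~\ref{Eq: I1} turns it into the contact
potential
\begin{equation}
\label{Eq: VH}
V_\HHH-V_\VVV=\frac{\alpha^2\rho}{\mu^2}.
\end{equation}

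\subsection{Consistency Checks}
\label{Sec: Checks}

The four amplitudes in Eq.~\ref{Eq: Ntot} were calculated without using
supersymmetry, so Eq.~\ref{Eq: Ward} gives two tests. Together with
Eq.~\ref{Eq: Ndiff}, it requires
\begin{equation}
N_{\text{singlet}}-N_{\text{triplet}}=32mMK^2,\qquad
N_{\phi_e'\phi_p}-N_{\phi_e\phi_p}=-16mMK^2 .
\end{equation}
Both hold before the radial integration. The overall normalization is tested by
the spin-dependent part of $N_{\gamma\gamma}$, which integrates to the
potential $-\alpha^2\rho\,\sdots/mM$ found in Eq.~\ref{Eq: QED}.

The division into regions can be tested as well. For $\phi_e\phi_p$ the $R$
symmetry allows only the crossed photino box, which has no pinch singularity.
Cancelling propagators in its trace reduces it exactly to scalar integrals
$I_n$ with $n$ propagators and measure $d^dk/i\pi^2$,
\begin{equation}
T_{\lambda\lambda}=-2\alpha^2\Big[2I_2(u)+2I_2(t)
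+t\big(I_3^m(t)+I_3^M(t)\big)+(m^2+M^2-u)\big(tI_4-2I_3(u)\big)\Big].
\end{equation}
At threshold $u\to(M-m)^2$, and the $t$-channel triangles contribute only at
$\OO(q/m)$. The other integrals are standard \cite{BD} and become
\begin{gather}
I_2(t)=\frac1\epsilon+2-\ln q^2,\qquad
I_2(u)=\frac1\epsilon+2-\frac{M\ln M^2-m\ln m^2}{M-m},\nonumber\\
mM\big(tI_4-2I_3(u)\big)=2-\ln q^2+\frac{M\ln m^2-m\ln M^2}{M-m}.
\end{gather}
Their sum is
\begin{equation}
T_{\lambda\lambda}=-4\alpha^2\left[\frac2\epsilon+6-2\ln q^2
-\rho\,\frac{(m+M)^2}{mM}\right].
\end{equation}
The hard integral of $N_{\lambda\lambda}$ in Eq.~\ref{Eq: Ns} is
$-4\alpha^2[4-\rho(m+M)^2/mM]$. Adding Eq.~\ref{Eq: Soft} reproduces the result
above, including the constant.

\subsection{The Spectrum}
\label{Sec: Spectrum}

Set $\sdots=1$ in Eq.~\ref{Eq: QED}, drop $\Delta E^{\text{mag}}$, make the
replacement in Eq.~\ref{Eq: One}, and add Eq.~\ref{Eq: Ell}. For $\HHH$, also
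add the expectation value of Eq.~\ref{Eq: VH}. The binding energy is then
$E_{nj}+\Delta E$, up to terms of order $\alpha^6$ times logarithms, with
\begin{equation}
\label{Eq: Spectrum}
\boxed{\begin{aligned}
\Delta E=\frac{\mu^3\alpha^5}{\pi n^3}\bigg\{
&-\frac{4\ln k_0(n,l)}{3\mu^2}-\frac{a_{nl}}{3mM}
+\delta_{l0}\sum_{m_i=m,M}\frac{4}{3m_i^2}
\left(\ln\frac{m_i}{\mu\alpha^2}+\frac7{12}\right)\\
&+\frac{\delta_{l0}}{mM}\left(\frac{14}{3}\ln\frac1\alpha+2\ln\frac{m_*}{\mu}
+\frac{35}{9}-\rho\right)+\delta_{l0}\,\delta_\HHH\,\frac{\rho}{\mu^2}\bigg\}.
\end{aligned}}
\end{equation}
Here $\delta_\HHH$ is $1$ for $\HHH$ and $0$ for $\VVV$.

For $l>0$ the shift does not depend on $j$. The intervals between
$\Omega_{l-1/2}$, $\Omega_l$ and $\Omega_{l+1/2}$ therefore receive no
correction of relative order $\alpha$, for any masses. For $l=0$ the interval
becomes
\begin{equation}
\label{Eq: Ground}
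E_\VVV-E_\HHH=\frac{\mu\alpha^4}{2n^3}
\left[1-\frac{4\alpha}{\pi}\,\frac{mM}{M^2-m^2}\ln\frac Mm\right].
\end{equation}

The shift does depend on $l$, and this lifts the accidental degeneracy. Let
$\delta_{nj}$ be the energy of the $l=j-\half$ multiplet minus that of the
$l=j+\half$ multiplet. The analogue of the classic Lamb shift is
\begin{align}
\delta_{2,1/2}=\frac{\mu^3\alpha^5}{8\pi}\bigg\{
&-\frac{4}{3\mu^2}\ln\frac{k_0(2,0)}{k_0(2,1)}
+\sum_{m_i=m,M}\frac{4}{3m_i^2}
\left(\ln\frac{m_i}{\mu\alpha^2}+\frac7{12}\right)\nonumber\\
&+\frac1{mM}\left(\frac{14}3\ln\frac1\alpha+2\ln\frac{m_*}\mu
+\frac{49}{9}-\rho\right)\bigg\}.
\label{Eq: Lamb}
\end{align}
For $j\ge\frac32$ the leading logarithm vanishes and gives no information. The
splitting is, with $l=j-\half$,
\begin{equation}
\delta_{nj}=\frac{\mu\alpha^5}{\pi n^3}
\left[\frac43\ln\frac{k_0(n,l+1)}{k_0(n,l)}
-\frac{2\mu^2}{mM\,l(l+2)(2l+1)(2l+3)}\right].
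\end{equation}

\section{Limiting Cases}
\label{Sec: Limits}

\subsection{Heavy Proton}

As $M\to\infty$, $\rho\to0$ and Eq.~\ref{Eq: Spectrum} becomes
\begin{equation}
\Delta E=\frac{4m\alpha^5}{3\pi n^3}
\left[\delta_{l0}\left(\ln\frac1{\alpha^2}+\frac7{12}\right)
-\ln k_0(n,l)\right].
\end{equation}
The logarithm agrees with \cite{RW}. There it was attributed to fermionic
electrons only, but a bound selectron has the same logarithm and the same
constant. This does not affect the splitting quoted in \cite{RW}, which
involves only $\VVV$.

The tabulated values $\ln k_0(2,0)=2.81177$ and $\ln k_0(2,1)=-0.03002$
\cite{DS} give
\begin{equation}
\delta_{2,1/2}=\frac{m\alpha^5}{6\pi}\left[\ln\frac1{\alpha^2}-2.2585\right].
\end{equation}
At $\alpha=1/137$ the constant removes $23\%$ of the logarithm. The bracket is
smaller than in QED by exactly $\frac7{40}$. Of this, $\frac18$ is due to the
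missing anomalous moment in the $P$ state and $\frac1{20}$ to selectron vacuum
polarization.

\subsection{Equal Masses}

For two distinct flavors with $M=m$, $\rho=1$ and $\ln m_*=\ln m-\half$. The
bracket in Eq.~\ref{Eq: Ground} becomes $1-2\alpha/\pi$, and
Eq.~\ref{Eq: Lamb} becomes
\begin{equation}
\delta_{2,1/2}=\frac{m\alpha^5}{64\pi}
\left[10\ln\frac1\alpha+\frac{14}3\ln2+5
-\frac{16}{3}\ln\frac{k_0(2,0)}{k_0(2,1)}\right]
=\frac{m\alpha^5}{64\pi}\left[10\ln\frac1\alpha-6.92\right].
\end{equation}
In QED the coefficient of $\ln(1/\alpha)$ is $6$. The equality of the leading
logarithms in the two theories is thus special to the heavy proton limit.

\section{The Fine Structure Degeneracy}
\label{Sec: Degeneracy}

The variables of Eq.~\ref{Eq: AB} also clarify the degeneracy that has just
been lifted. Define the relative rapidity $\chi$ by
\begin{equation}
\gamma=\cosh\chi=\frac{W^2-m^2-M^2}{2mM},\qquad
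|\vec p\,|=\frac{mM}{W}\sinh\chi .
\end{equation}
In the basis where $\vec\sigma\cdot\hat p=\pm1$, the two $R$-neutral scalar
states are
\begin{align}
W|\phi_e'\phi_p\rangle&=\Big[mA_+^\dagger A_-^\dagger+MB_+^\dagger B_-^\dagger
+\sqrt{mM}\big(e^{\chi/2}A_+^\dagger B_-^\dagger
-e^{-\chi/2}A_-^\dagger B_+^\dagger\big)\Big]|0\rangle,\nonumber\\
W|\phi_e\phi_p'\rangle&=\Big[MA_+^\dagger A_-^\dagger+mB_+^\dagger B_-^\dagger
-\sqrt{mM}\big(e^{-\chi/2}A_+^\dagger B_-^\dagger
-e^{\chi/2}A_-^\dagger B_+^\dagger\big)\Big]|0\rangle .
\end{align}
Their amplitudes are therefore
\begin{align}
W^2T_{\phi'_e\phi_p\to\phi'_e\phi_p}&=(m^2+M^2)T_\HHH+mM\,\text{tr}
\big[e^{-\chi\vec\sigma\cdot\hat p'/2}\,T_\VVV\,
e^{-\chi\vec\sigma\cdot\hat p/2}\big],\nonumber\\
W^2T_{\phi'_e\phi_p\to\phi_e\phi'_p}&=2mM\,T_\HHH-mM\,\text{tr}
\big[e^{\chi\vec\sigma\cdot\hat p'/2}\,T_\VVV\,
e^{-\chi\vec\sigma\cdot\hat p/2}\big].
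\end{align}
At tree level, photon and $D$ exchange give $T_\HHH=4g^2mM\gamma/q^2$. The
first amplitude above is $T_\HHH-2g^2$ and the second vanishes. These are two
linear equations for $F$ and $G$, and their solution is
\begin{equation}
T_\VVV=\frac{2g^2mM}{q^2}\Big[(\gamma+1)
+(\gamma-1)\,(\vec\sigma\cdot\hat p')(\vec\sigma\cdot\hat p)\Big].
\end{equation}
The bracket is $u'^\dagger u$ for a Dirac spinor of unit mass and energy
$\gamma$. For any masses and any velocity, the Born phase shifts of $\VVV$ and
$\HHH$ are those of a single Dirac or Klein-Gordon particle of unit mass and
energy $\gamma$ in the potential $-\alpha/r$.

This map between energies is the one introduced for the two-body Coulomb
problem in \cite{BIZ,Todorov}. If $h$ is the Hamiltonian of the one-particle
problem, restricted to positive energies, then the mass operator
\begin{equation}
W=\sqrt{m^2+M^2+2mM\,h}
\end{equation}
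reproduces the Born amplitudes. Inserting the eigenvalues
\begin{equation}
h=1-\frac{\alpha^2}{2n^2}-\frac{\alpha^4}{2n^3}
\left(\frac1{j+\half}-\frac3{4n}\right)+\cdots
\end{equation}
also reproduces Eq.~\ref{Eq: FS}, including its recoil term. The
Johnson-Lippmann operator \cite{JL} commutes with the Dirac $h$, and hence with
$W$. In this description it is the finite-mass generalization sought in
\cite{RW}, with the spin of $B$ in place of the spin of the electron. Its
non-relativistic limit is proportional to
$(B^\dagger\vec\sigma B)\cdot\vec R$, where $\vec R$ is the Runge-Lenz vector.
This is a statement about an equivalent Hamiltonian through $\OO(\alpha^4)$.
The relativistic corrections to the operator have not been expressed here in
terms of the component fields.

\section{Discussion}
\label{Sec: Conc}

The spectrum of supersymmetric hydrogen is now known through $\OO(\alpha^5)$
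for all states and all masses. The fine structure depends on $j$ but not on
$l$, and the radiative shift depends on $l$ but not on $j$, apart from one
$S$-wave contact term. Photinos are massless, yet they produce no Bethe
logarithm of their own at this order, because their leading coupling does not
disturb the orbit. Their long-range effect is the two-photino potential, which
vanishes for an infinitely heavy proton.

The calculation holds for weak coupling, unbroken supersymmetry and distinct
flavors. Supersymmetric positronium requires the one-loop annihilation graphs
as well. In a non-Abelian theory an emitted gaugino changes the color of the
pair, so its vertex no longer commutes with the Coulomb Hamiltonian and the
ultrasoft argument of Sec.~\ref{Sec: NR} does not apply. At $\OO(\alpha^6)$ the
Hamiltonian of Sec.~\ref{Sec: Degeneracy} preserves the accidental degeneracy,
and it would be interesting to know whether the pure recoil terms of the field
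theory do the same.

\end{document}
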